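# Sorting by distortion: short proofs of the Riegler–Koliander–Bölcskei compression bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riegler, Koliander and Bölcskei bound the rate-distortion function and the quantization error of a general random variable under small-ball conditions. Once the space is sorted by distortion, these conditions become pointwise inequalities on an interval. Their three main bounds then follow by integrating an exponential or a power, and their two remaining theorems become corollaries. We prove all five at full strength, using none of their lemmas. The shorter proof of the quantization lower bound also improves its order from $n^{-pk/m}$ to $n^{-k/m}$.

## 1. The theorems

Let $\mathcal X,\mathcal Y$ be measurable spaces and $\rho:\mathcal X\times\mathcal Y\to[0,\infty]$ a measurable distortion function. Let $X$ have law $P$ on $\mathcal X$. Define

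$$R_X(D)=\inf_{\mathbb E\rho(X,Y)\le D}I(X;Y),\qquad V_n=\inf_q\mathbb E\rho(X,q(X)),$$

where $q:\mathcal X\to\mathcal Y$ ranges over measurable maps with at most $n$ values. We use the conventions $e^{-\infty}=0$ and $0\cdot\infty=0$.

Fix $a,b,c\in(0,\infty)$ and $T\in(0,\infty]$. For a $\sigma$-finite measure $\mu$ on $\mathcal X$ and a probability measure $\nu$ on $\mathcal Y$, consider the conditions

$$\mu\{x:\rho(x,y)<t\}\le ct^a\qquad(y\in\mathcal Y,\ 0<t<T),\tag{Sub}$$

$$\nu\{y:\rho(x,y)<t\}\ge bt^a\qquad(x\in\mathcal X,\ 0<t<T).\tag{Sup}$$

These are exactly the $\rho^{1/k}$-subregularity and $\rho^{1/k}$-superregularity of dimension $m$ in [RKB], with

$$a=m/k,\qquad T=\delta_0^k.$$

Note that (Sup) forces $T<\infty$. Put

$$F_{a,c}(D)=a\log\frac{a}{eD}-\log\bigl(c\,\Gamma(1+a)\bigr).$$

The main rate-distortion theorem of [RKB] is the following.

**Theorem 1** ([RKB, Theorem 3.1 and Proposition 3.1]). *Assume (Sub), with $\mu(\mathcal X)=1$ if $T<\infty$. Let $P=f\mu$, with $h=-\mathbb E\log f(X)$ finite. Define*

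$$g(s)=\sup_y\int e^{-s\rho(x,y)}\,d\mu(x),\qquad R^{\rm SLB}(D)=h-\inf_{s\ge0}\bigl(sD+\log g(s)\bigr).$$

*Then for every $D>0$,*

$$R_X(D)\ge R^{\rm SLB}(D)\ge R^{\rm L}(D):=h-a-\log\Bigl(c\,\Gamma(1+a)(D/a)^a+e^{-aT/D}\Bigr).$$

*The difference $h+F_{a,c}(D)-R^{\rm L}(D)$ is zero if $T=\infty$. Otherwise it is positive and tends to zero as $D\to0$.*

The authors also name two main contributions to quantization.

**Theorem 2** (strengthens [RKB, Theorem 4.1]). *Assume (Sub), $P=f\mu$, and $\Sigma=\|f\|_{L^{p/(p-1)}(\mu)}<\infty$, where $1\le p<\infty$. Then for all $n\ge1$,*

$$V_n\ge\frac a{a+p}\min\bigl\{(c\,\Sigma^p\,n)^{-1/a},\,T\bigr\}.$$

The bound in [RKB] has $n^p$ in place of $n$.

**Theorem 3** ([RKB, Theorem 4.2]). *Assume (Sup). Let $B<\infty$ be such that, for each $x$, $\rho(x,\cdot)\le B$ holds $\nu$-almost everywhere. Then for every $P$ and all $n\ge1$,*

$$V_n\le\Gamma(1+1/a)\,(bn)^{-1/a}+(B-T)_+\,e^{-bnT^a}.$$

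Theorems 1–3 are proved in Section 3. The other two theorems of [RKB] are stated and deduced in Section 4, as Theorems 4 and 5.

## 2. Previous work and what is new

The simplest complete proofs of these theorems that I know are those in [RKB]. The first inequality of Theorem 1 is the abstract form of Shannon's lower bound [Sh]. Both [RKB] and Kostina [Ko, Theorem 2] obtain it from the dual representation of $R_X$ due to Csiszár [Cs].

Earlier quantization bounds from ball volumes appear in Graf and Luschgy [GL, §12] and Kloeckner [Kl]. Aydın [Ay, Theorem 1.4] has since proved asymptotic bounds in terms of Hausdorff densities on Polish metric spaces.

The arguments compare as follows.

| Theorem | Proof in [RKB] | Proof here |
|---|---|---|
| 1 | Quoted dual bound, construction of a feasible dual function, rescaling lemma, layer-cake integral split into two ranges, incomplete gamma function | Apply Jensen once, then integrate one pointwise inequality |
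| 2 | Rescaling and change-of-measure lemmas, union bound, truncated tail integral | Apply Hölder once to a union of balls, then integrate $u^{p/a}$ |
| 3 | Random coding, rescaling and endpoint lemmas, two-range tail integral, incomplete gamma function | Random coding, reduced to one exponential variable |
| 4 | A second random-coding analysis, differentiation of measures, Fatou's lemma twice | Theorem 3 for a reweighted distortion |
| 5 | Induction on product measures using beta integrals, inversion of a step function | Sort each coordinate, then apply Theorem 2 |

The original proofs of Theorems 1–3 are already elementary, so the saving there is in steps and prerequisites. For Theorems 4 and 5, the differentiation theorem and the induction are removed altogether.

Two statements also become stronger.

- Theorem 2 shows that the lower quantization dimension is at least $m$ for every $p$. Section 8 of [RKB] asks whether their bound $m/p$ can be attained when $p>1$, so the answer is no. In Polish metric spaces with $k\ge1$, this consequence also follows from [Ay]. Theorem 2 needs no metric and holds for every $n$.
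- Theorem 4 needs neither $m>k$ nor a Euclidean ambient space.

I claim no novelty for the tools. Sorting is the classical monotone rearrangement [HLP, Chapter X]. Elkayam and Feder [EF] used it to reduce a random code on a finite alphabet to a minimum of uniform variables, and the proof of Theorem 3 uses the same reduction. The Jensen step is the usual Gibbs, or Donsker–Varadhan, argument. Varying the density of a random codebook goes back to Zador; see [GL, §9].

## 3. Proofs of the main theorems

**Lemma (sorting).** *Let $Z$ be a $[0,\infty]$-valued measurable function on a space with a measure $\lambda$ of mass $M\in(0,\infty]$. Suppose $\Lambda(t)=\lambda\{Z<t\}$ is finite for finite $t$. Define*

$$Z^*(u)=\sup\{t\ge0:\Lambda(t)\le u\},\qquad 0<u<M.$$

**(a)** *The distribution of $Z^*$ under Lebesgue measure agrees on $[0,\infty)$ with that of $Z$ under $\lambda$. In particular, if $M=1$ and $U$ is uniform on $(0,1)$, then $Z^*(U)$ has the law of $Z$.*

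**(b)** *If $\Lambda(t)\le ct^a$ for $0<t<T$, then $Z^*(u)\ge\min\{(u/c)^{1/a},T\}$.*

**(c)** *If $\Lambda(t)\ge bt^a$ for $0<t<T$, then $Z^*(u)\le(u/b)^{1/a}$ whenever $u<bT^a$.*

*Proof.* Since $\Lambda$ is nondecreasing and left-continuous,

$$Z^*(u)\ge t\iff\Lambda(t)\le u.$$

So $\{Z^*<t\}=(0,\Lambda(t))$, which gives (a). In (b), every $t$ below the minimum has $\Lambda(t)\le u$. In (c), every $t$ strictly between $(u/b)^{1/a}$ and $T$ has $\Lambda(t)>u$. ∎

### Proof of Theorem 1

Let $\mathbb E\rho(X,Y)\le D$. We may assume $I=I(X;Y)<\infty$. Then $(X,Y)$ has the density

$$w=f\cdot\frac{dP_{XY}}{d(P\otimes P_Y)}$$

with respect to $\mu\otimes P_Y$, and $\mathbb E\log w(X,Y)=I-h$. For $s\ge0$, Jensen's inequality gives

$$e^{h-I-sD}\le\mathbb E\,\frac{e^{-s\rho(X,Y)}}{w(X,Y)}\le\iint e^{-s\rho}\,d\mu\,dP_Y\le g(s).$$

Hence $R_X\ge R^{\rm SLB}$.

Now sort $Z=\rho(\cdot,y)$ under $\mu$. The function $\Lambda$ is finite, by (Sub) if $T=\infty$ and because $\mu(\mathcal X)=1$ otherwise. For $s>0$, parts (a) and (b) give

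$$\int e^{-sZ}d\mu\le\int_0^{\mu(\mathcal X)}\Bigl(e^{-s(u/c)^{1/a}}+e^{-sT}\Bigr)du\le c\,\Gamma(1+a)s^{-a}+e^{-sT}.$$

Taking the supremum over $y$ and setting $s=a/D$ gives $R^{\rm SLB}\ge R^{\rm L}$. The last assertions can be read off from

$$h+F_{a,c}(D)-R^{\rm L}(D)=\log\Bigl(1+\frac{(a/D)^ae^{-aT/D}}{c\,\Gamma(1+a)}\Bigr).\qquad∎$$

### Proof of Theorem 2

Let $q$ take at most $n$ values. Put $Z(x)=\rho(x,q(x))$ and $\theta=(c\Sigma^pn)^{-1/a}$. The set $\{Z<t\}$ is covered by $n$ of the balls in (Sub). Hölder's inequality, applied to this whole set, gives

$$P\{Z<t\}\le\Sigma\,(nct^a)^{1/p}=(t/\theta)^{a/p}\qquad(0<t<T).$$

Sort $Z$ under $P$. By (a) and (b),

$$\mathbb EZ(X)\ge\int_0^1\min\{\theta u^{p/a},T\}\,du\ge\min\{\theta,T\}\int_0^1u^{p/a}du=\frac a{a+p}\min\{\theta,T\}.\qquad∎$$

The weaker factor $n^p$ in [RKB] comes from applying Hölder's inequality to each ball separately.

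### Proof of Theorem 3

Fix $x$ and sort $Z=\rho(x,\cdot)$ under $\nu$. Then

$$Z^*(u)\le\phi(u):=(u/b)^{1/a}+(B-T)_+\mathbf 1\{u\ge bT^a\}.$$

For $u<bT^a$ this is (c). Otherwise $Z^*(u)\le B\le\phi(u)$.

Let $Y_1,\dots,Y_n$ be independent with law $\nu$, and let $\xi_1,\dots,\xi_n$ be independent standard exponential variables. The variables $U_i=1-e^{-\xi_i}$ are uniform and satisfy $U_i\le\xi_i$. Also, $\min_i\xi_i$ has the law of $\xi_1/n$. Since $\phi$ is increasing on $(0,\infty)$,

$$\mathbb E\min_i\rho(x,Y_i)=\mathbb E\min_iZ^*(U_i)\le\mathbb E\phi(\xi_1/n)=\Gamma(1+1/a)(bn)^{-1/a}+(B-T)_+e^{-bnT^a}.$$

Integrate in $x$ against $P$. By Tonelli's theorem, some $y_1,\dots,y_n$ make $\mathbb E\min_i\rho(X,y_i)$ at most the right side. The map sending $x$ to the first minimizing $y_i$ is measurable, and is the required quantizer. ∎

## 4. The two remaining theorems

### 4.1 The source-dependent upper bound

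**Theorem 4** (extends [RKB, Theorem 4.3]). *Let $\mathcal X=\mathcal Y$ and $\rho=\omega^k$, where $\omega$ is a bounded metric and $k>0$. Let $\mathcal X$ either carry the Borel $\sigma$-algebra of $\omega$, or be a Borel subset of $\mathbb R^d$ with its usual $\sigma$-algebra. Assume (Sup) and $\nu=wP$ with $w$ bounded. Then*

$$\limsup_{n\to\infty}n^{1/a}V_n\le K\,\mathbb E\bigl[w(X)^{1/a}\bigr],\qquad K=\Gamma(1+1/a)\,b^{-1/a}.$$

*Moreover, $\mathbb E[w(X)^\alpha]\le1$ for $0<\alpha<1$, strictly unless $P=\nu$.*

When the quantization dimension is $m$, the left side is by definition the upper quantization coefficient.

*Proof.* We work with the Borel $\sigma$-algebra of $\omega$; the note below shows that this covers both cases. We claim that every Borel $v:\mathcal X\to[l,L]\subset(0,\infty)$ satisfies

$$\limsup_n n^{1/a}V_n\le K\Bigl(\int v\,d\nu\Bigr)^{1/a}\int v^{-1/a}\,dP.\tag{1}$$

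Bounded Lipschitz functions are dense in $L^1$ of any finite Borel measure on a metric space. Approximating $v$ in $L^1(P+\nu)$ and truncating to $[l,L]$, we may assume that $v$ is Lipschitz. By homogeneity, we may also assume $\int v\,d\nu=1$. Put

$$S=\int v^{-1/a}dP,\qquad P'=S^{-1}v^{-1/a}P,\qquad\nu'=v\nu,\qquad\rho'(x,y)=v(x)^{1/a}\rho(x,y).$$

The weights cancel, so $V_n=SV_n'$, where $V_n'$ is the quantization error for $(P',\rho')$.

Fix $\eta\in(0,1)$. As $v$ is Lipschitz and bounded away from zero, for all small $t$ and uniformly in $x$, the condition $\rho'(x,y)<t$ implies $v(y)\ge\eta v(x)$. For all small $t$, (Sup) therefore gives

$$\nu'\{y:\rho'(x,y)<t\}\ge\eta v(x)\cdot b\bigl(t\,v(x)^{-1/a}\bigr)^a=\eta bt^a.$$

Since $\rho'$ is bounded, Theorem 3 yields $\limsup_n n^{1/a}V_n'\le\eta^{-1/a}K$. Letting $\eta\uparrow1$ proves (1).

Now take $v=1/(w+\varepsilon)$, note that $\int v\,d\nu=\int\frac{w}{w+\varepsilon}\,dP\le1$, and let $\varepsilon\downarrow0$. The final assertion is the strict Jensen inequality, since $\mathbb Ew(X)=1$. ∎

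*Note on the $\sigma$-algebra.* This is needed only if $\mathcal X\subseteq\mathbb R^d$ and $\omega$ induces a non-Euclidean topology. Condition (Sup) bounds the number of disjoint $\omega$-balls of any given radius, so there is an $\omega$-dense sequence $(x_i)$. Each $\omega$-open set is thus a countable union of balls, and is Euclidean Borel because $\rho$ is measurable.

Conversely, $\Phi(x)=(\omega(x,x_i))_i\in\mathbb R^{\mathbb N}$ is injective, Euclidean Borel and $\omega$-continuous. An injective Borel map between standard Borel spaces takes Borel sets to Borel sets [Ke, Corollary 15.2]. So every Euclidean Borel set $A=\Phi^{-1}(\Phi(A))$ is $\omega$-Borel.

### 4.2 The finite-blocklength bound

Let $R_\ell(D)$ be the infimum of the rates $R\ge0$ for which some quantizer with at most $e^{\ell R}$ values has expected distortion at most $D$. Here the source is $P^{\otimes\ell}$ and the distortion is $\rho_\ell(x,y)=\ell^{-1}\sum_i\rho(x_i,y_i)$.

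**Theorem 5** ([RKB, Theorem 5.1]). *Under the assumptions of Theorem 2, put*

$$\gamma=a/p,\qquad C=\Sigma c^{1/p},\qquad d_\ell=\frac{C\,\Gamma(1+\gamma)\,\ell^\gamma}{\Gamma(1+\ell\gamma)^{1/\ell}}.$$

*If $0<D<\gamma T/(1+\ell\gamma)$, then*

$$R_\ell(D)\ge\widetilde R_\ell(D):=\gamma\log\frac{\ell\gamma}{(1+\ell\gamma)D}-\log d_\ell.$$

*For every $D>0$, the sequence $\widetilde R_\ell(D)$ decreases strictly to $F_{\gamma,C}(D)$.*

*Proof.* By scaling, $\{u\in(0,\infty)^\ell:\sum_iu_i^{1/\gamma}<t\}$ has volume $\kappa t^{\ell\gamma}$ for a constant $\kappa$. Integrating $\exp(-\sum_iu_i^{1/\gamma})$ in two ways gives Dirichlet's formula $\Gamma(1+\gamma)^\ell=\kappa\,\Gamma(1+\ell\gamma)$.

Hölder's inequality gives $P\{\rho(\cdot,y_i)<t\}\le Ct^\gamma$ for $0<t<T$. Sort each coordinate. If a sum of nonnegative terms is below $T$, so is each term. Hence for $0<t<T/\ell$, parts (a) and (b) give

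$$P^{\otimes\ell}\{\rho_\ell(\cdot,y)<t\}\le\operatorname{vol}\Bigl\{u\in(0,\infty)^\ell:\sum_i(u_i/C)^{1/\gamma}<\ell t\Bigr\}=d_\ell^{\,\ell}\,t^{\ell\gamma}.$$

Apply Theorem 2 with $P^{\otimes\ell}$ as both source and reference measure, taking $p=\Sigma=1$ there. Every code of rate $R$ and distortion at most $D$ satisfies

$$D\ge\frac{\ell\gamma}{1+\ell\gamma}\min\bigl\{(d_\ell e^R)^{-1/\gamma},\,T/\ell\bigr\}.$$

By the assumption on $D$, the minimum is its first entry. Solving for $R$ gives $R\ge\widetilde R_\ell(D)$.

It remains to prove the monotonicity, for which [RKB] cites [VV]. With $\psi(x)=\log\Gamma(1+x)-x\log(1+x)$,

$$\widetilde R_\ell(D)=F_{\gamma,C}(D)+\gamma\Bigl(1+\frac{\psi(\ell\gamma)}{\ell\gamma}\Bigr).$$

We have $\psi(0)=0$. The series $(\log\Gamma)''(z)=\sum_{j\ge0}(z+j)^{-2}$ and comparison with an integral give

$$\psi''(x)=\sum_{j\ge2}\frac1{(x+j)^2}-\frac1{1+x}<0\qquad(x\ge0).$$

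So $\psi(x)/x$ is strictly decreasing. By Stirling's formula, its limit is $-1$. ∎
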